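# Maximal Schnyder Woods Are Local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Hogan, Michel and Scott proved that the uniform infinite half-planar triangulation almost surely has a unique maximal Schnyder wood. We prove that every triangulation of the half-plane has one, answering a question of theirs. This follows from a locality theorem: for $\rho\ge3$, the maximal Schnyder wood within distance $\rho$ of the root is determined by the ball of radius $2\rho$, and in general by no smaller ball. As a consequence, maximal Schnyder woods converge locally whenever the underlying triangulations do, which proves a conjecture of the same authors. We also obtain the limit of the maximal Schnyder wood of a uniform triangulation of a growing polygon, for every limiting ratio of area to perimeter.

## 1 Introduction

This paper asks how much of a triangulation one must see in order to know its maximal Schnyder wood near the root. The question arises in the study of local limits of random maps. Write $\mathcal T_n^m$ for the set of rooted simple triangulations of an $(m+2)$-gon with $n$ interior vertices. As $n\to\infty$, a uniform element of $\mathcal T_n^m$ converges locally to the *uniform infinite planar triangulation* (UIPT) of the $(m+2)$-gon [4, 7]. Letting $m\to\infty$ afterwards gives the *uniform infinite half-planar triangulation* (UIHPT) [5].

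A *Schnyder wood* directs the edges of a triangulation and colours them red, yellow and blue, subject to a rule at each vertex. Schnyder [15, 16] used these structures to characterise planarity and to draw planar graphs on a grid. The Schnyder woods of a finite triangulation form a distributive lattice [9, 13], whose *maximal* element is the only one with no anticlockwise cycle. This element is an important tool in the proof that random simple triangulations converge to the Brownian map [1]. Uniformly random Schnyder woods give a different model, studied in [12].

Addario-Berry, Hogan, Michel and Scott [2] extended maximality to infinite triangulations, by also excluding two-ended directed paths with the boundary on their right. They showed that a maximal Schnyder wood is unique when it exists. They proved existence for all triangulations with finite boundary and, almost surely, for the UIHPT. Their construction on the UIHPT uses the drift of a random walk associated with a peeling process, and they asked which half-plane triangulations have a Schnyder wood. We show that all of them do, and that there is always a maximal one. As in [2], triangulations are simple, locally finite, and either finite or one-ended.

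**Theorem 1.1.** *Every triangulation of the half-plane has a unique maximal Schnyder wood.*

Our proof applies equally when the boundary is finite. We write $W(T)$ for the maximal Schnyder wood of a triangulation $T$, and $\mathcal B_\rho(T)$ for the rooted map induced by the vertices within distance $\rho$ of the root vertex. Maximality is a global condition, and the peeling process of [2] may go all the way around a long boundary before it colours an edge next to the root. Nevertheless, $W(T)$ depends only locally on $T$, and we can find the optimal radius.

**Theorem 1.2.** *Let $\rho\ge3$, and let $T$ and $T'$ be triangulations, finite or infinite, with finite or infinite boundary. If $\mathcal B_{2\rho}(T)=\mathcal B_{2\rho}(T')$, then $W(T)$ and $W(T')$ give the same direction and colour to every edge of $\mathcal B_\rho(T)$. For each $\rho\ge3$, this becomes false if $2\rho$ is replaced by $2\rho-1$.*

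For fixed $m$, it is shown in [2] that the maximal Schnyder wood of a uniform element of $\mathcal T_n^m$ converges to that of the UIPT. The corresponding statement for the UIHPT is left there as a conjecture. Theorem 1.2 gives convergence for any sequence of random triangulations that has a limit.

**Theorem 1.3.** *If random triangulations $T_k$ converge weakly to a random triangulation $T$ in the local topology, then $W(T_k)$ converges weakly to $W(T)$. In particular, the maximal Schnyder wood of a uniform element of $\mathcal T_n^m$ converges to that of the UIHPT when first $n\to\infty$ and then $m\to\infty$.*

The two limits can also be taken together, at any relative speed.

**Theorem 1.4.** *For each $\theta\in[0,1/4]$ there is a random half-plane triangulation $T_\theta$ with the following property. If $m\to\infty$ and $n/(4n+2m)\to\theta$, then the maximal Schnyder wood of a uniform element of $\mathcal T_n^m$ converges weakly to $W(T_\theta)$. The triangulation $T_{1/4}$, which arises when $m=o(n)$, is the UIHPT.*

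Theorem 1.4 requires convergence of the underlying triangulations. Angel and Ray [6, Theorem 1.4] proved this when multiple edges are allowed. We adapt their method to simple triangulations, using the peeling step from [2].

The proof of Theorem 1.2 uses two established tools. The first is the observation of Addario-Berry and Albenque [1] that Euler's formula limits how much a shortcut can save on a leftmost path; see also [3, 8]. The second is the height function that compares two orientations with equal outdegrees, as in Propp [14] and Felsner [11]. We use the first to show that a leftmost walk starting in $\mathcal B_\rho$ reaches the exterior face without leaving $\mathcal B_{2\rho-1}$. We then collapse the rest of the triangulation, so that the second can be applied to woods of two *different* triangulations.

### 1.1 Outline

Section 2 gives definitions and the facts we need about Schnyder woods. Section 3 proves locality for finite triangulations. In Section 4 we pass to infinite triangulations and complete the proofs of Theorems 1.1 and 1.2. Section 5 treats random triangulations and proves Theorems 1.3 and 1.4.

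## 2 Preliminaries

We follow the conventions of [2]. Section 2.1 concerns triangulations and their balls, and Section 2.2 concerns Schnyder woods.

### 2.1 Triangulations

A *triangulation* is a simple, locally finite, 2-connected graph, finite or one-ended, drawn on the sphere with a distinguished *exterior face* so that every other face is a triangle. An infinite triangulation is drawn with a single accumulation point, which does not belong to the graph. The boundary of the exterior face is either a cycle or a two-ended path. In the second case we have a *triangulation of the half-plane*. Vertices off the boundary are *interior*.

Every triangulation has a *root edge* $(v_r,v_y)$, with the exterior face on its right. We write $d(v)$ for the graph distance from the *root vertex* $v_r$ to $v$. A *corner* at $v$ is a sector between two consecutive edges at $v$. Each boundary vertex has exactly one corner in the exterior face, its *exterior corner*.

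We identify rooted maps that are isomorphic by an isomorphism preserving the root edge and the orientation of the sphere. Random triangulations converge weakly in the *local topology* if the law of $\mathcal B_\rho$ converges for every $\rho$. For Schnyder woods the definition is the same, with directions and colours recorded on the ball.

**Observation 2.1.** *If $d(v)<k$, then $\mathcal B_k(T)$ determines the edges at $v$, their cyclic order, and which corner at $v$, if any, is exterior.*

*Proof.* All neighbours of $v$ lie in the ball. Hence each non-exterior face at $v$ is also a face of the ball, and it is not the face to the right of the root edge. An exterior corner at $v$ does lie in the face of the ball to the right of the root edge. $\square$

### 2.2 Schnyder woods

A *3-orientation* of $T$ directs the edges so that $v_y$ has outdegree 0, $v_r$ has outdegree 1, the other boundary vertices have outdegree 2, and interior vertices have outdegree 3. A *Schnyder wood* is a 3-orientation with an edge-colouring that satisfies the following *Schnyder conditions*.

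- Anticlockwise around an interior vertex we see one outgoing blue edge, incoming yellow edges, one outgoing red edge, incoming blue edges, one outgoing yellow edge, and incoming red edges. Any group of incoming edges may be empty.
- At a boundary vertex other than $v_r$ and $v_y$ we see the same pattern, with the exterior corner in place of the outgoing blue edge.
- Edges entering $v_r$ are red, and edges entering $v_y$ are yellow.

The orientation determines the colours. Indeed, it determines them at each boundary vertex, and at an interior vertex it determines them once one colour there is known.

A directed cycle or two-ended directed path splits the sphere into a left and a right side. Call it *forbidden* if the exterior face is on its right. These are the anticlockwise cycles and right-directed paths of [2]. A 3-orientation or Schnyder wood is *maximal* if it has no forbidden cycle or path. We use the following classical result [9, 13, 16]; a proof for boundaries of any length is in [2, Section 2.3].

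**Theorem 2.2.** *Every finite triangulation has exactly one maximal Schnyder wood.*

Uniqueness in the infinite case is proved in [2, Section 3.1]. We recall the argument because we need it for uncoloured orientations.

**Lemma 2.3.** *A triangulation has at most one maximal 3-orientation, and hence at most one maximal Schnyder wood.*

*Proof.* Take the edges on which two distinct 3-orientations differ, directed as in the first. They have equal indegree and outdegree at every vertex. Following them forwards and backwards gives a directed cycle or a two-ended directed path. This is reversed in the second orientation, so it is forbidden in one of the two. $\square$

Now let $T$ be finite, with a 3-orientation. Form $T^+$ by placing a vertex $v_b$ in the exterior face and joining it to every boundary vertex. Direct $v_bv_r$ and $v_bv_y$ away from $v_b$, and the other new edges towards $v_b$. The *outer face* of $T^+$ is the triangle $v_rv_yv_b$ to the right of the root edge. We call its three vertices and three edges *special*, and all others *ordinary*.

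In $T^+$ every ordinary vertex has outdegree 3, and an edge is special exactly when its tail is special. The *inside* of a cycle of $T^+$ is the side that does not contain the outer face. The following count is standard for cycles, and we need it for general faces.

**Lemma 2.4.** *Let $H$ be a connected subgraph of $T^+$ with at least one edge. Let $F$ be a face of $H$ that does not contain the outer face, and whose boundary walk has length $k$. Then exactly $k-3$ of the edges of $T^+$ lying in $F$ have their tail in $H$.*

*Proof.* Suppose the open disc $F$ contains $n_0$ vertices, $n_1$ edges and $n_2$ faces of $T^+$. Euler's formula gives $n_0-n_1+n_2=1$, and counting sides of triangles gives $3n_2=2n_1+k$. Thus $n_1=3n_0+k-3$. The $n_0$ vertices are ordinary, so they are the tails of exactly $3n_0$ of these edges. $\square$

## 3 Locality in finite triangulations

In this section we prove the finite case of the first part of Theorem 1.2.

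**Theorem 3.1.** *Let $\rho\ge3$, and let $T_1$ and $T_2$ be finite triangulations with $\mathcal B_{2\rho}(T_1)=\mathcal B_{2\rho}(T_2)$. Then $W(T_1)$ and $W(T_2)$ agree on $\mathcal B_\rho(T_1)$.*

The proof has three steps.

1. **Escape routes.** We define a finite certificate that an edge lies on no forbidden cycle or path.
2. **Escape routes stay close to the root.** We show that in a maximal wood, every edge of $\mathcal B_\rho$ has such a certificate within distance $2\rho-1$ of the root.
3. **Comparing two triangulations.** We transfer both woods to one planar map, where the certificates force them to agree.

### 3.1 Step 1: Escape routes

Let $e$ be an edge in a 3-orientation of a finite or infinite triangulation. The *escape route* of $e$ is the sequence of corners obtained as follows. Begin at the corner immediately to the left of $e$ at its head. If the current corner is exterior, stop. Otherwise, let $f$ be the first edge met on turning clockwise from this corner about its vertex.

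- If $f$ is incoming, cross $f$ to the next corner at the same vertex.
- If $f$ is outgoing, move along the left side of $f$ to the corner at its head.

A move of the first kind crosses $f$ from its right to its left. A move of the second kind stays in one face. We say that $e$ *escapes* if its route stops.

**Lemma 3.2.** *If every edge escapes, then the 3-orientation is maximal.*

*Proof.* Suppose that $e$ lies on a forbidden cycle or path $C$. The route of $e$ starts on the left of $C$ and ends in the exterior face, which is on the right of $C$. It must therefore cross an edge of $C$ from left to right, which no move does. $\square$

### 3.2 Step 2: Escape routes stay close to the root

Throughout this step $T$ is finite and carries $W(T)$. The distance $d$ is always measured in $T$, never in $T^+$.

For an ordinary edge $e$, the *leftmost walk* $L(e)$ in $T^+$ starts with $e$. It leaves each ordinary vertex by the first outgoing edge clockwise from the edge of arrival, and it stops on reaching a special vertex. At each internal vertex of $L(e)$, no edge leaves to the left of the walk, so exactly two leave to the right.

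The next lemma is a version of the estimates in [1].

**Lemma 3.3.** *The walk $L(e)$ is a path ending at a special vertex. Let $P$ be a subpath of $L(e)$ from $x$ to $y$ with $p\ge2$ edges. Let $Q$ be a path in $T^+$ with $q$ edges that joins $x$ and $y$ and is otherwise disjoint from $P$. If $Q$ has $a$ ordinary vertices and $\varepsilon$ special edges, then*
$$p\le\max\{q-1,\;3a-2q+\varepsilon+2\}.$$

*Proof.* Suppose that $L(e)$ repeats a vertex. The first repetition closes a directed cycle of ordinary vertices, of length $k$ say. By maximality its inside is on its right. At least $k-1$ of its vertices send two edges to the right, so Lemma 2.4 gives $2(k-1)\le k-3$, which is impossible. Thus $L(e)$ is a path. Since $T^+$ is finite, it ends at a special vertex.

By Lemma 2.4, exactly $p+q-3$ edges are directed from the cycle $P\cup Q$ into its inside. If the inside is on the right of $P$, the internal vertices of $P$ supply $2(p-1)$ of them, and so $p\le q-1$.

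If the inside is on the left of $P$, all these edges start at ordinary vertices of $Q$. Those vertices have $3a$ outgoing edges in total. Among them are the $q-\varepsilon$ ordinary edges of $Q$ and the first edge of $P$, none of which lies inside. Hence $p+q-3\le3a-(q-\varepsilon)-1$. $\square$

A leftmost walk may meet a geodesic many times, and the additive errors in Lemma 3.3 can then accumulate in its length. They do not accumulate in its distance from the root, which we can bound one excursion at a time.

**Lemma 3.4.** *Let $\rho\ge3$, and let $e$ be an edge of $\mathcal B_\rho(T)$ other than the root edge. Then $d(w)\le2\rho-1$ for every vertex $w\ne v_b$ of $L(e)$.*

*Proof.* Let $u$ be the tail of $e$. Take a shortest path in $T$ from $u$ to $v_r$, and let $G$ be its part up to the first special vertex $z\in\{v_r,v_y\}$. Along $G$, the distance $d$ starts at $d(u)\le\rho$ and drops by one at each step.

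Cut $L(e)$ at every ordinary vertex of $G$ that it visits. Each endpoint of a resulting piece is on $G$ or is special. It therefore suffices to consider an internal vertex $w$ of a piece $P$, which runs from $x$ to $y$ and has $p\ge2$ edges. Here $x$ is an ordinary vertex of $G$, while the internal vertices of $P$ are ordinary and not on $G$.

Suppose first that $y$ is ordinary. Let $Q$ be the part of $G$ between $x$ and $y$. Then $q=|d(x)-d(y)|$, $a=q+1$ and $\varepsilon=0$, so Lemma 3.3 gives $p\le q+5$. Since $P$ lies in $T$,
$$2d(w)\le d(x)+d(y)+p\le2\max\{d(x),d(y)\}+5.$$
Hence $d(w)\le\rho+2\le2\rho-1$.

Now suppose that $y$ is special. Let $Q$ follow $G$ from $x$ to $z$ and then, if $y\ne z$, take the special edge $zy$. We have $\varepsilon\in\{0,1\}$, $q=a+\varepsilon$ and $a\le d(x)$. Lemma 3.3 gives
$$p\le d(x)+2-\varepsilon.$$
If $y\in\{v_r,v_y\}$, then $P$ lies in $T$ and $2d(w)\le d(x)+1+p\le2\rho+3$. Thus $d(w)\le\rho+1$.

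If $y=v_b$, then $\varepsilon=1$, so $w$ is reached from $x$ along at most $p-1\le d(x)$ edges of $P$, all in $T$. When $x\ne u$, this gives $d(w)\le2d(x)\le2\rho-2$. When $x=u$, the first of these edges is $e$, whose head lies in $\mathcal B_\rho(T)$. Hence $d(w)\le\rho+(\rho-1)$. $\square$

**Corollary 3.5.** *For $\rho\ge3$, every edge of $\mathcal B_\rho(T)$ escapes, and its route uses only corners at vertices $w$ with $d(w)\le2\rho-1$.*

*Proof.* A route that reaches $v_y$ stops there, because $v_y$ has an exterior corner and no outgoing edge. This deals with the root edge.

For any other edge $e$, the route follows $L(e)$ until it stops or reaches a special vertex. If $L(e)$ ends with an edge $wv_b$, then this edge lies in the exterior corner of $w$, so the route stops at $w$ at the latest. If the route reaches $v_r$, then it stops there or moves on to $v_y$. The bound now follows from Lemma 3.4. $\square$

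### 3.3 Step 3: Comparing two triangulations

A ball may have many holes, which $T_1$ and $T_2$ may fill in different ways. However, Lemma 2.4 shows that the number of edges directed into a hole does not depend on the filling. This lets us replace each hole by a single vertex.

*Proof of Theorem 3.1.* Let $B$ be the common ball of radius $2\rho$, and let $U$ be the set of its vertices at distance at most $2\rho-1$ from $v_r$. By Observation 2.1, each vertex of $U$ has the same edges, corners and exterior corner (if any) in $T_1$ and $T_2$.

Place $v_b$ in the face of $B$ to the right of the root edge, and join it to every exterior corner at a vertex of $U$. The result is a common submap of $T_1^+$ and $T_2^+$. Let $H$ be the part of it induced by $U\cup\{v_b\}$. Then $H$ is connected, contains the special edges, and is an induced subgraph of both $T_1^+$ and $T_2^+$.

Call an edge of $B$ *loose* if it has exactly one end in $U$. Each loose edge lies in a face of $H$ other than the outer face. In every face $F$ of $H$ that contains loose edges, place a new vertex $w_F$ and redraw those edges to end at $w_F$, keeping their positions at their ends in $U$. This can be done without crossings, since $F$ is a disc. Finally, delete $v_b$.

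We obtain a connected planar map $M$, possibly with multiple edges. Its edges correspond to the edges of $B$ that meet $U$, and its corners at $U$ are those of $T_1$ and $T_2$. All exterior corners at $U$ lie in one face $f_0$ of $M$, the face that contained $v_b$. For $i=1,2$, let $O_i$ be the orientation of $M$ given by $W(T_i)$.

**Claim 3.6.** *Every vertex of $M$ has the same outdegree in $O_1$ and $O_2$.*

*Proof.* For vertices of $U$ this follows from the definition of a 3-orientation. Consider $w_F$, and let $k$ be the length of the boundary walk of $F$. An edge of $T_i^+$ lying in $F$ with its tail in $H$ has its head outside $H$, as $H$ is induced. Its tail is not $v_b$, as both edges leaving $v_b$ belong to $H$. Such edges are therefore exactly those entering $w_F$ in $O_i$. By Lemma 2.4, the indegree of $w_F$ is $k-3$ in both orientations. $\blacksquare$

By the claim, the edges on which $O_1$ and $O_2$ differ split into edge-disjoint directed cycles of $O_1$. For a face $f$ of $M$, count the cycles that have $f$ on their left side, and subtract the same count for $f_0$. Call the result $h(f)$. Then $h(f_0)=0$, and for every edge $e$ of $M$,
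$$h(\text{left of }e\text{ in }O_1)-h(\text{right of }e\text{ in }O_1)=\begin{cases}1&\text{if }O_1\text{ and }O_2\text{ differ on }e,\\0&\text{otherwise.}\end{cases}\tag{1}$$

**Claim 3.7.** *Every edge $e$ of $\mathcal B_\rho(T_1)$ has the same direction in $O_1$ and $O_2$, and $h$ vanishes on both sides of it.*

*Proof.* Let $f_i$ be the face of $M$ on the left of $e$ in $O_i$. By Corollary 3.5, the escape route of $e$ in $W(T_i)$ uses only corners at $U$. We can therefore follow it in $M$, where it leads from $f_i$ to $f_0$ and crosses edges only from right to left with respect to $O_i$.

By (1), $h$ never decreases along the route for $i=1$, and never increases along the route for $i=2$. Hence
$$h(f_1)\le0\le h(f_2).$$
If the directions of $e$ differed, (1) would give $h(f_1)-h(f_2)=1$, a contradiction. So $f_1=f_2$ and $h(f_1)=0$. By (1), $h$ is also zero on the other side of $e$. $\blacksquare$

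It remains to compare colours. Let $u$ be a vertex of $\mathcal B_\rho(T_1)$, and turn anticlockwise about $u$ from one corner to another. By (1), the change in $h$ is the number of outgoing edges of $O_1$ that we cross, minus the corresponding number for $O_2$. By Claim 3.7, the two woods thus have equally many outgoing edges at $u$ between any two edges of $\mathcal B_\rho(T_1)$. If $u$ is a boundary vertex, the same holds between its exterior corner and any such edge.

By the Schnyder conditions, these numbers and the common directions determine the colours of all edges of $\mathcal B_\rho(T_1)$ at a boundary vertex. At an interior vertex, they determine these colours once one of them is known. Every interior vertex has a neighbour closer to $v_r$, so induction on $d(u)$ shows that the colours agree. $\square$

## 4 Schnyder woods of infinite triangulations

In Section 4.1 we construct the maximal Schnyder wood of an infinite triangulation as a limit of finite ones. In Section 4.2 we show that the radius $2\rho$ cannot be reduced.

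### 4.1 Existence and locality

We first check that finite approximations exist.

**Lemma 4.1.** *For every triangulation $T$ and every $k\ge1$, there is a finite triangulation $T^{(k)}$ with $\mathcal B_k(T^{(k)})=\mathcal B_k(T)$.*

*Proof.* Since $T$ is 2-connected, each edge of $\mathcal B_k(T)$ lies on a cycle through the root edge. Choose one such cycle for each edge, and let $K$ be their union. Then $K$ is finite and 2-connected, so its faces are bounded by cycles. Declare the face to the right of the root edge to be exterior. In each other face of $K$ that is not a face of $T$, add a vertex joined to the whole bounding cycle. This gives a finite simple triangulation $T^{(k)}$.

If $d(v)<k$, then every non-exterior face of $T$ at $v$ is a face of $K$, so $v$ receives no new neighbour. The ball of radius $k$ is therefore unchanged. $\square$

*Proof of Theorem 1.1.* Let $T$ be any infinite triangulation. For $\rho\ge3$, Theorem 3.1 shows that the woods $W(T^{(k)})$ with $k\ge2\rho$ all agree on $\mathcal B_\rho(T)$. Hence there is an orientation and colouring $W$ of $T$ such that
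$$W=W(T^{(k)})\text{ on }\mathcal B_\rho(T)\qquad\text{whenever }\rho\ge3\text{ and }k\ge2\rho.\tag{2}$$
For a vertex $v$, apply (2) and Observation 2.1 with $\rho>d(v)$. They show that $v$ has the correct outdegree and satisfies its Schnyder condition. So $W$ is a Schnyder wood.

Let $e$ be an edge of $T$, and choose $\rho\ge3$ with $e\in\mathcal B_\rho(T)$. By Corollary 3.5, $e$ escapes in $W(T^{(4\rho)})$ through vertices at distance at most $2\rho-1$ from the root. All edges at these vertices lie in $\mathcal B_{2\rho}(T)$, where $W=W(T^{(4\rho)})$ by (2). Their exterior corners are also the same in both triangulations. Thus $e$ escapes in $W$ by the same route. By Lemma 3.2, $W$ is maximal, and by Lemma 2.3 it is unique. $\square$

*Proof of the first part of Theorem 1.2.* By (2), or by Theorem 3.1 if $T$ is finite, $W(T)$ agrees with $W(T^{(2\rho)})$ on the ball of radius $\rho$. The same holds for $T'$. Now apply Theorem 3.1 to the two finite approximations. $\square$

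### 4.2 The radius is optimal

We compare the half-plane triangular lattice with a finite piece of it.

*Proof of the second part of Theorem 1.2.* Let $\Lambda$ have vertices $(x,y)\in\mathbb Z\times\mathbb Z_{\ge0}$, drawn at the points $x+ye^{i\pi/3}$. Two vertices are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Take $v_r=(0,0)$ and $v_y=(1,0)$, so that $d(x,y)=\max\{|x|,y,|x+y|\}$.

Direct each edge along $(-1,0)$, $(0,-1)$ or $(-1,1)$. Then reverse the edges along the three lines $x+y\in\{-1,0,1\}$, and the two boundary edges between $(-1,0)$ and $(1,0)$. Interior vertices now have outdegree 3. Boundary vertices have outdegree 2, except that $v_r$ has outdegree 1 and $v_y$ has outdegree 0. So this is a 3-orientation.

At an interior vertex the incoming edges are consecutive. The first outgoing edge clockwise from them has direction $(1,-1)$ on the three lines, and $(0,-1)$ elsewhere. Every escape route therefore descends to the boundary. From $(-1,0)$ and $(0,0)$ it moves one step to the right, and at any other boundary vertex it stops. By Lemmas 3.2 and 2.3, this is the orientation of $W(\Lambda)$.

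Let $\Pi$ be the finite triangulation induced by the vertices with $|x|\le2\rho$ and $y\le2\rho-1$. Then $\mathcal B_{2\rho-1}(\Pi)=\mathcal B_{2\rho-1}(\Lambda)$. Give $\Pi$ any Schnyder wood.

In $\Pi^+$, the $2\rho$ vertices on the line $x=-\rho$ form a cycle of length $2\rho+1$ with $v_b$. The inside of this cycle is the side $x<-\rho$. The vertices on the line have $6\rho$ outgoing edges. Of these, $2\rho+1$ lie on the cycle and, by Lemma 2.4, $2\rho-2$ lie inside it. The remaining $2\rho+1$ go to the line $x=-\rho+1$.

Each of the $\rho-1$ vertices $(-\rho,y)$ with $y>\rho$ has only two neighbours on that line. So at least three edges are directed from $\{(-\rho,y):0\le y\le\rho\}$ to the line $x=-\rho+1$. All edges between these two sets lie in $\mathcal B_\rho(\Lambda)$. In $W(\Lambda)$ only two of them are directed this way, one from $(-\rho,\rho-1)$ and one from $(-\rho,\rho)$. Hence $W(\Pi)$ and $W(\Lambda)$ differ on $\mathcal B_\rho(\Lambda)$. $\square$

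## 5 Limits of random triangulations

We now turn to the probabilistic consequences. Section 5.1 proves Theorem 1.3. Section 5.2 constructs the triangulations $T_\theta$ and proves Theorem 1.4.

### 5.1 Convergence of maximal Schnyder woods

*Proof of Theorem 1.3.* Fix $\rho\ge3$. By Theorem 1.2, there is a single function that takes $\mathcal B_{2\rho}(T)$ to the directed and coloured ball $\mathcal B_\rho(W(T))$, for all triangulations $T$. The total variation distances between the laws therefore satisfy
$$d_{\mathrm{TV}}\big(\mathcal B_\rho(W(T_k)),\mathcal B_\rho(W(T))\big)\le d_{\mathrm{TV}}\big(\mathcal B_{2\rho}(T_k),\mathcal B_{2\rho}(T)\big).$$
Balls take countably many values, so the right side tends to zero. This proves the first assertion.

A uniform element of $\mathcal T_n^m$ converges to the UIPT of the $(m+2)$-gon as $n\to\infty$, and this in turn converges to the UIHPT as $m\to\infty$. Both limits are almost surely locally finite and one-ended; see [2, Section 2.2] and [4, 5, 7]. Applying the first assertion to each limit proves the second. $\square$

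### 5.2 Growing the area and the perimeter together

Theorem 1.4 follows from Theorem 1.3 and the next result, which is the analogue of [6, Theorem 1.4] for simple triangulations.

**Theorem 5.1.** *For each $\theta\in[0,1/4]$ there is a random half-plane triangulation $T_\theta$ to which a uniform element of $\mathcal T_n^m$ converges weakly whenever $m\to\infty$ and $n/(4n+2m)\to\theta$. Moreover, $T_{1/4}$ is the UIHPT.*

We use Brown's formula [10], which states that for $m\ge1$ and $n\ge0$,
$$\varphi_{m,n}:=|\mathcal T_n^m|=\frac{2(2m+1)!\,(4n+2m-1)!}{(m-1)!\,(m+1)!\,n!\,(3n+2m+1)!}.$$
We set $\varphi_{m,n}=0$ for $n<0$, and $0^0=1$. Put $s=(1-\theta)^2/4$ and $t=\theta(1-\theta)^3$. In the regime of Theorem 5.1, the formula gives $\varphi_{m-1,n}/\varphi_{m,n}\to s$ and $\varphi_{m,n-1}/\varphi_{m,n}\to t$. Hence, for fixed integers $a$ and $b$ with $b\ge0$,
$$\varphi_{m-a,n-b}/\varphi_{m,n}\to s^at^b.\tag{3}$$

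Let $\mathcal T^j=\bigcup_n\mathcal T_n^j$ for $j\ge1$, and let $\mathcal T^0$ consist of a single edge. Write $n(S)$ for the number of interior vertices of $S\in\mathcal T^j$, and $C_j$ for the $j$th Catalan number. The following generating function is classical, and we verify it in the form we need.

**Lemma 5.2.** *For $j\ge0$, we have $Z_j:=\sum_{S\in\mathcal T^j}t^{n(S)}=(C_j-\theta C_{j+1})(1-\theta)^{-2j-1}$.*

*Proof.* Both sides equal 1 when $j=0$. For $j\ge1$, the right side is
$$\frac{(2j)!}{j!\,(j+2)!}\Big((4j+2)(1-\theta)^{-2j}-3j(1-\theta)^{-2j-1}\Big).$$
The quantity $g=(1-\theta)^{-1}$ satisfies $g=1+tg^4$. Lagrange inversion gives $g^a=\sum_n\frac{a(4n+a-1)!}{n!\,(3n+a)!}t^n$ for $a\ge1$ and $\theta\in[0,1/4]$. The coefficient of $t^n$ above is therefore
$$\frac{(2j)!}{j!\,(j+2)!}\cdot\frac{(4n+2j-1)!}{n!\,(3n+2j+1)!}\cdot j(2j+1)\big(4(3n+2j+1)-3(4n+2j)\big)=\varphi_{j,n}.\qquad\square$$

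We next recall the peeling step of [2], without its colours. Let $v_0,\dots,v_{m+1}$ be the boundary of a finite triangulation, listed from any vertex with the exterior face on the right. Turning anticlockwise about $v_0$ from $v_0v_1$, we meet $k\ge0$ interior neighbours $u_1,\dots,u_k$ and then a boundary neighbour $v_c$. The $k+1$ triangles passed form a *fan*. The rest consists of two pieces, which meet only at $v_c$:

- a *left piece*, bounded by $v_0,v_c,\dots,v_{m+1}$ and rooted at $(v_0,v_c)$;
- a *right piece*, bounded by $v_1,\dots,v_c,u_k,\dots,u_1$ and rooted at $(v_1,v_2)$.

Either piece may be a single edge.

A *left step* is specified by an integer $k\ge0$ and some $S\in\mathcal T^j$ with $j\ge0$. A *right step* is specified in the same way, with the restriction $j\ge k$, which corresponds to $c\ge2$. To perform a step at a boundary vertex $v_0$ of an unexplored region, draw a fan of $k+1$ triangles whose left or right piece, respectively, is $S$. The other piece becomes the unexplored region. This makes sense if the boundary is long enough or infinite.

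A step creates $k+n(S)$ vertices and shortens the boundary by $j+1-k$. We give it the *weight*
$$s^{j+1-k}\,t^{k+n(S)}.$$
After any sequence of steps, every drawn edge that is not on the current boundary has an endpoint off that boundary. So filling the unexplored region with a simple triangulation never creates a multiple edge.

**Lemma 5.3.** *The left steps have total weight $\frac{1-\theta}{2(1-2\theta)}$ and the right steps have total weight $\frac{1-3\theta}{2(1-2\theta)}$. In particular, the weights sum to 1.*

*Proof.* Let $\lambda=t/s=4\theta(1-\theta)$, so that $1-\lambda=(1-2\theta)^2$. Write $c(z)=\sum_jC_jz^j$. By Lemma 5.2,
$$A(z):=\sum_{j\ge0}Z_j(sz)^{j+1}=(1-\theta)\big((z/4-\theta)\,c(z/4)+\theta\big).$$
Since $c(1/4)=2$ and $c(\theta(1-\theta))=1/(1-\theta)$, we have
$$A(1)=\tfrac12(1-\theta)(1-2\theta),\qquad A(\lambda)=\theta(1-2\theta).$$
The steps on a given side with given $j$ and $k$ have total weight $Z_js^{j+1}\lambda^k$. Summing over all $j,k\ge0$ gives $A(1)/(1-\lambda)$. Summing over $0\le k\le j$ gives $(A(1)-A(\lambda))/(1-\lambda)$. These are the stated values. $\square$

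For $\theta=1/4$ this recovers the probabilities $3/4$ and $1/4$ computed in [2, Section 5.1].

*Proof of Theorem 5.1.* Start with a rooted two-ended path bounding an unexplored half-plane. Perform independent steps, with the law given by their weights. Each step is made at the vertex of the current boundary nearest to $v_r$ in the graph drawn so far, taking the leftmost in case of a tie. Let $D$ denote its distance from $v_r$, and let $T_\theta$ be the union of everything drawn.

**Claim 5.4.** *Almost surely $D\to\infty$, and $T_\theta$ is a triangulation of the half-plane.*

*Proof.* A path from $v_r$ must reach the current boundary before it can use an edge added by the next step. So $D$ never decreases, and while it is constant, the finite set of boundary vertices at distance $D$ gains no element. Each left step removes an element from this set. By Lemma 5.3 there are almost surely infinitely many left steps, so $D\to\infty$.

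Once $D>\rho$, no further edge is added at a vertex within distance $\rho$ of $v_r$. Thus $T_\theta$ is locally finite and its non-exterior faces are triangles. It is simple by the remark before Lemma 5.3. The neighbours of each vertex are joined by a path or a cycle, so it is 2-connected.

Finally, let $X$ be a finite set of vertices. Once $D$ is large enough, the current boundary and all vertices created later span a connected subgraph that avoids $X$ and omits only finitely many vertices. Hence $T_\theta$ is one-ended. $\blacksquare$

Fix $\rho$ and $\delta>0$. By the claim, there is an integer $i$ and a finite set $\Sigma$ of sequences of $i$ steps, of total probability at least $1-\delta$, each of which ends with $D>\rho$.

For large $m$, each $\sigma\in\Sigma$ can be performed at the same positions in a rooted $(m+2)$-gon. Let $E_\sigma$ be the event that a uniform element of $\mathcal T_n^m$ extends the resulting configuration. If $\sigma$ shortens the boundary by $a$ and creates $b$ vertices, then by (3),
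$$\mathbf P(E_\sigma)=\varphi_{m-a,n-b}/\varphi_{m,n}\to s^at^b.$$
This limit is the probability of $\sigma$ in the construction of $T_\theta$.

For large $m$ the events $E_\sigma$ are disjoint. Indeed, where two sequences first differ, they prescribe different steps at the same vertex. Two different steps on the same side are incompatible. A left and a right step are compatible only if their two pieces account for the whole boundary, which fails for large $m$.

Moreover, on $E_\sigma$ the ball of radius $\rho$ is the one that $\sigma$ produces in $T_\theta$. The total variation distance between the laws of the two balls thus has limit superior at most $\delta$. As $\delta$ and $\rho$ were arbitrary, this proves the convergence.

To identify $T_{1/4}$, choose $n(m)\ge m^2$ so large that the ball of radius $m$ in a uniform element of $\mathcal T_{n(m)}^m$ is within $1/m$, in total variation, of the corresponding ball in the UIPT of the $(m+2)$-gon. This sequence converges both to $T_{1/4}$ and to the UIHPT, so the two have the same law. $\square$

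## 6 Notation

| Symbol | Meaning | Section |
|---|---|---|
| $\mathcal T_n^m$ | Rooted simple triangulations of an $(m+2)$-gon with $n$ interior vertices | 1 |
| $W(T)$ | The maximal Schnyder wood of $T$ | 1 |
| $\mathcal B_\rho(T)$ | The induced ball of radius $\rho$ about the root vertex | 1 |
| $(v_r,v_y)$ | The root edge | 2.1 |
| $d(v)$ | The distance in $T$ from $v_r$ to $v$ | 2.1 |
| $T^+$ | $T$ with a vertex $v_b$ joined to its boundary | 2.2 |
| $L(e)$ | The leftmost walk from $e$ in $T^+$ | 3.2 |
| $T^{(k)}$ | A finite triangulation with the same ball of radius $k$ as $T$ | 4.1 |
| $\varphi_{m,n}$ | The size of $\mathcal T_n^m$ | 5.2 |
| $T_\theta$ | The half-plane limit when $n/(4n+2m)\to\theta$ | 5.2 |
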